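# Edit Distance Remains Hard for Indel Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $s_2$ be the result of applying independent random substitutions, insertions and deletions to a bitstring $s_1$ of length $n$. Ganesh and Sy showed that when $s_1$ is uniformly random and the mutation rates are small constants, the edit distance between $s_1$ and $s_2$ can be computed in $O(n\log n)$ time. We show that the randomness of $s_1$ is essential. If $s_1$ is arbitrary, then under the Strong Exponential Time Hypothesis the problem requires $n^{2-o(1)}$ time, even for channels with arbitrarily small constant rates and even if the algorithm is told which mutations occurred. More generally, for channels that both insert and delete but favor deletions, total mutation rate $p$ requires $(pn)^{2-o(1)}$ time. The classical $O(n+(pn)^2)$ algorithm for adversarial edits is therefore optimal for random edits. We also show that edit distance stays quadratically hard under smoothed analysis, with both strings perturbed at an inverse polylogarithmic rate. Our main technical contribution is a reduction that encodes its answer in whether a simple lower bound on the edit distance is tight. This property survives noise that changes the distance itself by $\Omega(n)$.

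## 1 Introduction

The edit distance $ED(s_1,s_2)$ is the least number of insertions, deletions and substitutions that turn $s_1$ into $s_2$. It is the basic measure behind sequence alignment in computational biology. Dynamic programming computes it in $O(n^2)$ time, which can be improved by logarithmic factors [MP80], and a distance $D$ can be found in $O(n+D^2)$ time [LMS98]. Under the Strong Exponential Time Hypothesis (SETH), no algorithm runs in $O(n^{2-\epsilon})$ time [BI15], even on bitstrings [BK15].

The hard pairs in these lower bounds are delicate constructions, whereas two genomes differ by mutations that no adversary chose. It is natural to hope that the quadratic barrier disappears for such inputs. Ganesh and Sy [GS20] confirmed this when $s_1$ is uniformly random and $s_2$ is its image under an *indel channel* with small constant rates: the exact distance can then be computed in $O(n\log n)$ time. Analyses of the seed-chain-extend heuristic also assume a uniformly random source [SY23, GY25]. These models contain two sources of randomness, and they are not equally realistic. Mutations are plausibly random, but genomes are highly repetitive. Medvedev's survey [Med22] names semi-random models, in particular ones where one string evolves from the other, as the most promising route to fast algorithms for strings at linear distance.

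Previous algorithms for partly adversarial inputs are approximations. They cover smoothed inputs [AK12], a pseudorandom string against an arbitrary one [Kus19], and a randomly permuted string against an arbitrary one [BSS20]. Approximation now needs no assumptions at all: after the subquadratic scheme of Mao and Rubinstein [MR26], a $(1+\epsilon)$-approximation in almost-linear worst-case time was announced [Ope26]. What remains is whether random mutations make *exact* computation easier. To our knowledge, no subquadratic algorithm and no lower bound was known for an arbitrary source at a constant mutation rate.

### 1.1 Our Contribution

We show that random mutations alone do not help.

**Theorem 1 (Informal).** *Let $s_1$ be an arbitrary bitstring of length $n$. Let $s_2$ be its image under an indel channel with small total rate $p$, in which insertions and deletions have comparable rates and deletions are more frequent. Assuming SETH, computing $ED(s_1,s_2)$ requires $(pn)^{2-o(1)}$ time. For constant $p$, this is $n^{2-o(1)}$.*

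Since $ED(s_1,s_2)=O(pn)$ with high probability, the algorithm of [LMS98] matches this bound. For one and the same channel, then, the problem takes near-linear time on a uniform source and quadratic time on a worst-case source.

We also consider two unrelated adversarial strings. The problem stays quadratically hard if one of them passes through any channel with small constant rates. It also stays hard if both pass through channels of rate $p=(\log n)^{-15}$. This rules out a smoothed running time [ST04] of the form $n^{2-\epsilon}\,\mathrm{poly}(1/p)$.

Our results leave several cases open. Theorem 1 does not cover channels without insertions, or channels in which insertions are at least as frequent as deletions. We do not handle a constant noise rate in both strings, where our construction meets an obstacle resembling Winkler's compatible sequences problem [Gác04]. We prove nothing about two independent uniformly random strings.

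**Our Techniques.** Known reductions to edit distance [BI15, BK15] detect a small saving in a long sum of gadget costs. Noise perturbs this sum by a much larger amount, and by different amounts for different alignments. We therefore use a feasibility question, as in the lower bounds for Fréchet distance and regular expressions [Bri14, BI16].

The distance from $x$ to $y$ is at least the number of 0s in $x$ minus the number of 0s in $y$. This folklore bound is tight exactly when the 1s of $x$ can be placed on 1s of $y$ without stretching any gap. We show that deciding this is as hard as Orthogonal Vectors. Day, Kosche, Manea and Schmid [DKMS22] proved such a bound for general subsequence matching with gap constraints; we need a unary pattern with only upper bounds on the gaps. We then enlarge the instance by a polylogarithmic factor so that noise cannot change the answer. Noise still changes the distance, but it changes the lower bound with it.

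When $s_2$ is a mutated copy of $s_1$ there is a second difficulty. The *canonical alignment*, which follows the actual mutations, is cheap and compares every gadget with its own copy. We make it suboptimal. A long run of 0s shrinks in the channel, so it can absorb extra bits of $s_2$ at a profit. A long alternating string can give up bits of its image at no cost, because an inserted bit can be explained equally well as a deleted one. Putting one of these at each end of $s_1$ shifts the optimal alignment by $\Omega(pn)$, so that one half of the hard instance is compared with the image of the other half.

Section 2 defines the model and states the results formally. Section 3 treats the noise-free problem as a warm-up. Sections 4 and 5 add noise to one string and to both strings. Section 6 proves Theorem 1.

## 2 Preliminaries and Definitions

Logarithms are base 2, and $n$ is assumed to be sufficiently large. We make no attempt to optimize constants.

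### 2.1 Problem Setup

We use the channel of [GS20] with single-bit indels. Each bit of a source string is flipped with probability $p_s$, is deleted with probability $p_d$, and has a uniformly random bit inserted to its right with probability $p_i$. All these events are independent. An event that occurs is a *mutation*, and a bit with at least one mutation is *hit*. We write $p=p_s+p_d+p_i$.

Each source bit produces at most two output bits. The *image* $\hat u$ of a substring $u$ of the source is the concatenation of the outputs of its bits. The distance $ED(u,\hat u)$ is at most the number of mutations in $u$, and each hit changes the length by at most one. The rates may depend on $n$. We assume that they are $O(\log n)$-bit rationals computable in $O(n)$ time.

In the Orthogonal Vectors problem we are given two lists of $N$ vectors in $\{0,1\}^d$. We must decide whether some $u$ in the first list and some $v$ in the second satisfy $\sum_c u_cv_c=0$. The *Orthogonal Vectors Hypothesis* (OVH) says that for every $\epsilon>0$ there is a constant $C$ such that no bounded-error randomized algorithm solves this in $O(N^{2-\epsilon})$ time for $d=C\log N$. It follows from SETH for randomized algorithms [Wil05].

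Below, an algorithm *computes* a distance if, for every choice of the source strings, it is correct with probability at least $2/3$ over the channel and its own coins. It may be given the sources, their images and the list of mutations. The formal version of Theorem 1 is the following.

**Theorem 2.** *For every $\eta\in(0,1)$ there is $\rho>0$ such that the following holds for all $\delta,\epsilon>0$. Suppose that*
$$n^{-1/2+\delta}\le p\le\rho,\qquad p_i\ge\eta p,\qquad p_d-p_i\ge\eta p.\tag{1}$$
*Assuming OVH, no algorithm computes $ED(s_1,s_2)$, for $s_1\in\{0,1\}^n$ and $s_2=\hat s_1$, in time $O(n+(pn)^{2-\epsilon})$.*

For example, $p_s=p_i=p/4$ and $p_d=p/2$ satisfy the last two conditions with $\eta=1/4$. Our second result needs no relation between the three rates.

**Theorem 3.** *Assume OVH and let $\epsilon>0$. Let $x,y$ range over bitstrings of length at most $n$.*

*(a) If $p\le2^{-35}$, no algorithm computes $ED(x,\hat y)$ in time $O(n^{2-\epsilon})$.*

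*(b) If $p\le(\log n)^{-15}$ and the two strings are mutated independently, no algorithm computes $ED(\hat x,\hat y)$ in time $O(n^{2-\epsilon})$.*

### 2.2 Probability Facts

Besides Markov's and Chebyshev's inequalities, we use two standard bounds.

**Fact 4 (Chernoff bound).** *If $X$ is a sum of independent Bernoulli variables and $\mathbb E X\le\mu$, then $\Pr[X\ge2\mu]\le e^{-\mu/3}$.*

**Fact 5 (Bounded differences [McD89]).** *If $X$ is a function of $I$ independent variables and changing one of them changes $X$ by at most $c$, then $\Pr[|X-\mathbb EX|\ge\lambda]\le2e^{-2\lambda^2/(c^2I)}$.*

### 2.3 Definitions

We write $\#_0(x)$ for the number of 0s in $x$.

**Definition 6.** A string $x$ **covers** $y$ if $y$ can be obtained from $x$ by deleting some 0s and changing some 0s into 1s.

Equivalently, $0^{e_0}1\,0^{e_1}\cdots1\,0^{e_t}$ covers $y$ if and only if $y=y_01y_1\cdots1y_t$ with $|y_j|\le e_j$ for all $j$. In particular, $0^e$ covers all strings of length at most $e$, and $1^e$ covers only itself. No string covers a longer string. A concatenation $x_1x_2$ covers $y$ if and only if $y=y_1y_2$ with $x_1$ covering $y_1$ and $x_2$ covering $y_2$.

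**Lemma 7.** *For all $x,y$ we have $ED(x,y)\ge\#_0(x)-\#_0(y)$, with equality if and only if $x$ covers $y$.*

*Proof.* An edit lowers the number of 0s by at most one. The edits that do lower it are exactly the deletion of a 0 and the change of a 0 into a 1. ∎

An edit destroys at most one member of a family of disjoint substrings, and edits are reversible. This gives the following.

**Fact 8.** *For any set of patterns, the maximum number of disjoint occurrences of these patterns in a string changes by at most one under an edit.*

## 3 Noise-Free Case

As a warm-up, we show that covering is hard in the absence of noise. We phrase the problem in terms of the distances between consecutive 1s.

**Definition 9.** A sequence $g=(g_1,\dots,g_T)$ of positive integers **fits** a sequence $h=(h_1,\dots,h_M)$ if there are indices $0\le i_0<i_1<\dots<i_T\le M$ with
$$h_{i_{t-1}+1}+\dots+h_{i_t}\le g_t\qquad\text{for all }t.$$
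We say that $g_t$ *takes* these entries of $h$.

For vectors $u,v\in\{0,1\}^d$, define two blocks of length $\Lambda=2d+6$:
$$G(u)=(13,\ 22,\ \ 13-u_1,\,13,\ \dots,\ 13-u_d,\,13,\ \ 22,\ 13,\ 13,\ 13),$$
$$H(v)=(10,\ 11,\ 11,\ \ 12+v_1,\,12,\ \dots,\ 12+v_d,\,12,\ \ 11,\ 11,\ 12).$$
Thus $13-u_c$ is in position $2c+1$ of $G(u)$, and $12+v_c$ is in position $2c+2$ of $H(v)$.

Given lists $u^1,\dots,u^N$ and $v^1,\dots,v^N$, let $h$ be two consecutive copies of $H(v^1)\cdots H(v^N)$. To obtain $g$, start with $G(u^1)\cdots G(u^N)$, remove the last entry, and then replace the first and last entries by 10.

**Lemma 10.** *The sequence $g$ fits $h$ if and only if the lists contain an orthogonal pair.*

*Proof.* Suppose that $g_1$ takes the first entry of some block of $h$. This pairs the blocks of $g$ with consecutive blocks of $h$. Define the *shift* at an entry of $g$ as the number of entries taken so far minus the number of entries of $g$ used so far. At shift $\sigma$, position $j$ of a block of $g$ starts at position $j+\sigma$ of its partner, continuing into the next block if necessary.

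Suppose $u$ and $v$ are orthogonal. Choose the starting block among the first $N$ so that $G(u)$ is paired with $H(v)$. Let the two 22s of $G(u)$ take two entries each, and let every other entry of $g$ take one. We check the three shifts.

- At shifts 0 and 2, each entry $13-u'_c\ge12$ of a block $G(u')$ takes an entry in an odd position, and all such entries are at most 12. The other interior entries of $g$ are at least 13, which is the maximum of $h$.
- The first 22 of $G(u)$ takes $11+11$, and the shift becomes 1. Then $13-u_c$ takes $12+v_c$, which is allowed because $u_cv_c=0$, and each intervening 13 takes a 12. The second 22, in position $2d+3$, takes $11+11$, and the shift becomes 2.
- The last entry of $g$ is in position $2d+5$. At shift 2 it takes the 10 that begins the next block of $h$.

Conversely, suppose that $g$ fits $h$. Since $g_1=10$, it takes the first entry of a block. If the shift stayed 0, the last entry of $g$, a 10, would take an 11. So some entry of $g$ takes more than one entry. Consider the first that does.

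Any two consecutive entries of $h$ sum to at least 21, so this entry is a 22 and it takes exactly two. At shift 0 the second 22 of a block would take $12+11$, which is too much. So it is the first 22 of a block $G(u)$, paired with some $H(v)$. The next $2d$ entries of $g$ are at most 13 and take one entry each, at shift 1. Hence $12+v_c\le13-u_c$ for all $c$, and $u$ is orthogonal to $v$. ∎

In what follows, $g$ and $h$ always denote these sequences. We will use that $10\le g_t\le22$ and $10\le h_i\le13$, and that $T<N\Lambda$ and $M=2N\Lambda$.

## 4 Noise in One String

In this section $p\le2^{-35}$. We replace each 1 of the noise-free text by a long run of 1s, called an *island*. We replace each 1 of the pattern by a *token*, which fits on the image of an island but not on noise. The image of an island will have room for only one token.

Let
$$r=\lceil2\log\log n\rceil,\qquad K=2^r,\qquad R=K^2,\qquad w=K^6,$$
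so that $\log^2n\le K\le2\log^2n$. Let $\kappa(y)$ be the maximum number of disjoint occurrences of $1^r$ in $y$. Let $\mu(I)$ be the expected value of $\kappa$ on the image of $1^I$, and fix the least $I$ with $\mu(I)\ge5R/4$.

Counting disjoint blocks of $r$ bits with no hit gives $\mu(I)\ge\lfloor I/r\rfloor(1-p)^r\ge\lfloor I/r\rfloor K^{-1/2}$. Hence $I\le2K^3$. One more source bit adds at most two output bits, so $\mu(I)\le5R/4+2$. The number of trailing 1s of the output modulo $r$ is a Markov chain, so $I$ can be computed in polylogarithmic time.

Define
$$\tau=(1^r0^{2I})^{R-1}1^r,$$
$$A=\tau\,0^{(g_1+1/2)w}\,\tau\cdots0^{(g_T+1/2)w}\,\tau,\qquad B=1^I\,0^{h_1w}\,1^I\cdots0^{h_Mw}\,1^I.$$
The copies of $\tau$ are tokens $0,\dots,T$, and the runs $1^I$ are islands $0,\dots,M$. We have
$$2I\le|\tau|\le w/100,\qquad|A|\le23N\Lambda w,\qquad|B|\le27N\Lambda w.\tag{2}$$

Consider a source $W=W_1BW_2$ of length at most $n$, where neither $W_1$ nor $W_2$ contains $11$. An occurrence of $1^r$ in $\hat W$ is **stray** if it does not overlap the image of an island.

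**Lemma 11.** *With probability $1-o(1)$, all of the following hold.*

*(a) The image of every island satisfies $R\le\kappa\le3R/2$.*

*(b) Every $w$ consecutive bits of $W$ contain at most $w/100$ hits.*

*(c) Every substring of $\hat W$ of length at most $w/100$ contains fewer than $R/8$ disjoint stray occurrences.*

*Proof.* Changing the output of one source bit amounts to at most two edits. By Facts 8 and 5, the value of $\kappa$ on the image of an island differs from $\mu(I)$ by $R/8$ or more with probability at most
$$2e^{-R^2/(128I)}\le2e^{-K/256}.$$
A union bound over the islands gives (a). Fact 4 and a union bound give (b).

Assume (a) and (b), and consider a stray occurrence. Take the source interval from the first to the last bit that contributes to it. This interval has at least $r/2$ bits. Its endpoints are not in islands, and it cannot contain a whole island because the image of an island is nonempty. So it contains no $11$.

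Every 0 in the interior of the interval is hit, since otherwise it would put a 0 into the occurrence. The interior therefore contains a *group* of $\lceil r/5\rceil$ hit 0s that are consecutive among the 0s of $W$. Disjoint occurrences give disjoint groups.

By (b), a substring of $\hat W$ of length at most $w/100$ is produced by a source interval of length at most $2w$. A fixed interval of length $2w$ contains $R/8$ disjoint groups with probability at most
$$(2w\,p^{r/5})^{R/8}\le(2K^6K^{-7})^{R/8}\le2^{-R/8}.$$
A union bound over the intervals gives (c). ∎

**Lemma 12.** *Suppose the conclusions of Lemma 11 hold. If $g$ fits $h$, then $A$ covers a substring of $\hat B$. If $A$ covers a substring of $\hat W$, then $g$ fits $h$.*

*Proof.* By (b), the image of $0^{h_iw}$ has length between $0.99h_iw$ and $1.01h_iw$.

Suppose $g$ fits $h$ with indices $i_0,\dots,i_T$. Place the $R$ runs of token $t$ on disjoint occurrences of $1^r$ in the image of island $i_t$. This image has length at most $2I$, so the gaps inside the token are long enough.

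The bits between tokens $t-1$ and $t$ are produced by at most three islands and by blocks of 0s of total length at most $g_tw$. Their number is at most
$$1.01g_tw+6I\le(g_t+1/2)w,$$
so the gap between the two tokens covers them.

Conversely, suppose that $A$ covers a substring of $\hat W$. Each token covers a substring of length at most $w/100$, in which its runs are placed on $R$ disjoint occurrences of $1^r$. By (c), more than $7R/8$ of these overlap images of islands. Such images are at least $9w$ apart, so only one island is involved. Call it $i_t$ for token $t$.

By (a), at most $3R/2+2<7R/4$ disjoint occurrences overlap the image of one island. Thus no island serves two tokens, and $i_0<\dots<i_T$.

Let $S=h_{i_{t-1}+1}+\dots+h_{i_t}$. The substring covered by $\tau\,0^{(g_t+1/2)w}\,\tau$ meets the images of islands $i_{t-1}$ and $i_t$, so it contains everything between them. Comparing lengths gives
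$$0.99\,S\le g_t+0.52.\tag{3}$$
Since $S$ is an integer and $g_t\le22$, this implies $S\le g_t$. ∎

*Proof of Theorem 3(a).* Given an Orthogonal Vectors instance with $d=O(\log N)$, let $n=\lceil N\log^{20}N\rceil$. Put $x=0^{2|B|}A\,0^{2|B|}$ and $y=B$. By (2), both have length at most $n$.

Since $|\hat y|\le2|B|$, the string $x$ covers $\hat y$ exactly when $A$ covers a substring of $\hat y$. By Lemmas 7, 10, 11 and 12, with probability $1-o(1)$ there is an orthogonal pair if and only if
$$ED(x,\hat y)=\#_0(x)-\#_0(\hat y).$$
We sample $\hat y$, run the supposed algorithm, and test this equality. The majority of a constant number of independent trials solves the instance in time $N^{2-\epsilon+o(1)}$, contradicting OVH. ∎

## 5 Noise in Both Strings

When $x$ is also mutated, the channel creates 1s in its long gaps, and these need places in $\hat y$. We provide them by scattering short runs of 1s throughout $y$. The next lemma shows that a few extra 1s use up little of a gap.

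**Lemma 13.** *Suppose $y$ begins and ends with $1^t$, and consecutive starting positions of occurrences of $1^t$ in $y$ differ by at most $D$. If $x$ has exactly $t$ 1s and $|x|\ge|y|+(t+1)D$, then $x$ covers $y$.*

*Proof.* The case $t=0$ is immediate. Otherwise write $x=0^{e_0}1\cdots1\,0^{e_t}$. Let $a_0=1$, and for $0\le j\le t$ let $a_{j+1}$ be the last starting position that is at most $a_j+e_j$.

Each step either ends at the final starting position $|y|-t+1$ or advances by more than $e_j-D$. Since $\sum_j(e_j-D)\ge|y|-t$, we get $a_{t+1}=|y|-t+1$. Place the $j$th 1 of $x$ at position $a_j+j-1$, which holds a 1. The gap $0^{e_j}$ then has to cover $a_{j+1}-a_j\le e_j$ bits. ∎

*Proof of Theorem 3(b).* Again let $n=\lceil N\log^{20}N\rceil$. For this proof only, we redefine the parameters and gadgets. With $\ell=\lceil\log n\rceil$, let
$$w=2\ell^{14},\qquad I=\lfloor5\ell^5/4\rfloor,\qquad L=\ell^2+2\ell,$$
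$$\tau=(1^{\ell^2}0^{\ell^7})^{\ell^3},\qquad\Omega=(1^{\ell^4}0^{\ell^{11}-\ell^4})^{2\ell^3}.$$
Note that $|\Omega|=w$. Define $A$ as before from these $\tau$ and $w$. Let $B=1^I\Omega^{h_1}1^I\cdots\Omega^{h_M}1^I$ and $J=\lceil|B|/w\rceil$. The two sources are
$$x=0^{10Jw}A\,0^{10Jw},\qquad y=\Omega^JB\,\Omega^J1^{\ell^4}.$$
Both have length $O(N\Lambda w)\le n$.

A given interval of $w$ bits has $\ell$ or more hits with probability at most $(wp)^\ell\le8^{-\ell}$. So with probability $1-o(1)$, every such interval of $x$ or $y$ has at most $\ell$ hits, and the first and last $\ell^4$ bits of $y$ have none. We show that in this case $\hat x$ covers $\hat y$ if and only if $g$ fits $h$. The theorem then follows from Lemmas 7 and 10, as in part (a).

*Suppose $\hat x$ covers $\hat y$.* The image of a token has at least $\ell^5-\ell$ 1s, and it covers a substring of length at most $2\ell^{10}$. The source interval producing that substring meets at most one island and at most one of the runs $1^{\ell^4}$. So the substring has at most $\ell^4+2\ell$ 1s outside the image of an island.

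Thus token $t$ places at least $0.9\ell^5$ of its 1s in the image of a single island $i_t$. That image has length at most $1.3\ell^5$, so $i_0<\dots<i_T$. Comparing lengths gives (3) again, and $g$ fits $h$.

*Suppose $g$ fits $h$, with indices $i_0,\dots,i_T$.* Call a boundary between two bits of $\hat y$ a *good cut* if it has $L$ consecutive 1s on each side. Count the two ends of $\hat y$ as good cuts too.

Every island and every run $1^{\ell^4}$ contains $2L$ consecutive bits with no hit. Hence consecutive good cuts are at most $2\ell^{11}$ apart. Lemma 13 now gives:

> $(*)$ If $x'$ has at most $L$ 1s, $y'$ is the substring between two good cuts, $|y'|\ge L$, and $|x'|\ge|y'|+(L+1)\min(|y'|,2\ell^{11})$, then $x'$ covers $y'$.

We split $\hat y$ at good cuts and apply $(*)$ to each piece.

- *Tokens.* All but $O(\ell^3)$ boundaries in the image of an island are good. Start at the first good cut in the image of island $i_t$, and move $\ell^3$ times to the first good cut at least $L$ bits further on. This stays inside the image, since $\ell^3L+O(\ell^3)<I-\ell$. Each of the $\ell^3$ pieces has length at most $\ell^4$. So each is covered by the image of one factor $1^{\ell^2}0^{\ell^7}$ of token $t$, which has at most $L$ 1s.
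- *Gaps.* The piece between tokens $t-1$ and $t$ has length at most $(g_t+0.1)w$. The image of $0^{(g_t+1/2)w}$ has length at least $(g_t+0.4)w$ and at most $46\ell\le L$ 1s. It covers the piece because $2(L+1)\ell^{11}\le0.1w$.
- *Ends.* The remaining prefix and suffix of $\hat y$ each have length between $0.9Jw$ and $2.1Jw$. Split each at good cuts into $10J$ nearly equal pieces. These have lengths between $L$ and $w/4$, so each is covered by the image of one factor $0^w$.

Hence $\hat x$ covers $\hat y$. ∎

## 6 Reduction with a Single Source

We now prove Theorem 2. We return to the strings $A,B$ and the parameter $w$ of Section 4. We assume (1), with $\rho\le2^{-35}$ sufficiently small in terms of $\eta$.

### 6.1 Properties of Alternating Strings

A string is *alternating* if it contains neither $00$ nor $11$. Let $\nu(y)$ be the maximum number of disjoint occurrences of $00$ or $11$ in $y$. A maximal run of length $j$ contributes $\lfloor j/2\rfloor$ to $\nu(y)$. Let $e(y)$ be the number of maximal runs of even length, and put $\Phi(y)=|y|+e(y)$.

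Equivalently, $\Phi(y)$ is $2\nu(y)$ plus the number of maximal runs. By Fact 8, an edit changes $\nu$ by at most 1, and so it changes $\Phi$ by at most 4.

**Lemma 14.** *If $Z$ is alternating and $|y|\le|Z|\le\Phi(y)$, then $ED(Z,y)\le\nu(y)+2$.*

*Proof.* A run of odd length $j$ becomes alternating after flipping every second bit, at cost $\lfloor j/2\rfloor$. For a run of even length $j$, first either delete its first bit or insert the opposite bit after its first bit. Then treat the remaining run of length $j-1$ as before. Both choices cost $j/2$ in total.

In every case the first and last bits of the run keep their value. So $\nu(y)$ edits can turn $y$ into an alternating string of any length in
$$\{|y|-e(y),\ |y|-e(y)+2,\ \dots,\ |y|+e(y)\}.$$
One of these lengths is within 1 of $|Z|$. Two alternating strings whose lengths differ by at most 1 are at distance at most 2. ∎

The next lemma shows that insertions create slack in Lemma 14.

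**Lemma 15.** *If $Z$ is alternating and $|Z|=\Omega(n)$, then $\Phi(\hat Z)\ge(1+p_i)|Z|$ with probability at least $0.99-o(1)$.*

*Proof.* Call a hit bit *crowded* if it has more than one mutation or if another hit lies within distance 2. Start from $Z$, for which $\Phi(Z)=|Z|$, and apply the mutations of the uncrowded bits first.

Away from the two ends of $Z$, these mutations create distinct runs:

- An insertion adds one bit and creates a run of length 2, so it raises $\Phi$ by 2.
- A deletion removes one bit and creates a run of length 2, so it leaves $\Phi$ unchanged.
- A flip creates a run of length 3, so it also leaves $\Phi$ unchanged.

Each crowded bit then accounts for at most two further edits. If there are $X$ insertions and $Y$ crowded bits, we get
$$\Phi(\hat Z)\ge|Z|+2(X-Y)-8Y-O(1).$$
By Chebyshev's inequality, $X\ge\frac34p_i|Z|$ with probability $1-o(1)$. Since $\mathbb EY\le5p^2|Z|$, Markov's inequality gives $Y\le500p^2|Z|$ with probability at least $0.99$. For small $\rho$ we have $5000p^2\le p_i/4$, and the lemma follows. ∎

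### 6.2 Displacing the Optimal Alignment

Let $Z=(01)^{\lfloor\eta n/200\rfloor}$, and set
$$k=p|Z|,\qquad\Delta=\lfloor\eta k/2\rfloor,\qquad m=\lfloor\Delta/7\rfloor,\qquad b=\lceil10k\rceil.$$
All four quantities are $\Theta(pn)$, with constants depending on $\eta$.

We encode lists of $N=\lfloor m/(50\Lambda w)\rfloor$ vectors. By (2), $|A|\le m/2$ and $|B|\le m$. Pad $B$ with trailing 0s to length exactly $m$, and continue to call it $B$. The source is
$$s_1=x_1x_2,\qquad x_1=0^aA\,0^b,\qquad x_2=BZ,$$
where $a$ is chosen so that $|s_1|=n$. Note that $|A|+b+m\le11k$ and $a\ge n/2$. Write $Z=Z_1Z_2$ with $|Z_1|=\Delta$, and let $s_2=\hat s_1$.

**Lemma 16.** *With probability at least $0.97$, all of the following hold.*

*(i) The image of $0^a$ has length at most $a-25k$.*

*(ii) $Z$ has at most $2k$ mutations, and $|\hat Z|\le|Z|$.*

*(iii) $Z_1$ has at most $\Delta/10$ mutations, and $0^bB$ has at most $m/2$.*

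*(iv) $\Phi(\hat Z_2)\ge|Z|$.*

*(v) The conclusions of Lemma 11 hold for $W=0^bBZ$.*

*Proof.* In a string of length $j$, the number of deletions minus the number of insertions has mean at least $\eta pj$ and variance at most $pj$. Also $\eta pa/2\ge\eta pn/4\ge25k$. So Chebyshev's inequality and Fact 4 give (i) and (ii) with probability $1-o(1)$.

By Markov's inequality, (iii) fails with probability at most $10p+2p(b+m)/m=O(p/\eta)$. This is below $0.01$ for small $\rho$.

Item (iv) follows from Lemma 15, because $p_i|Z_2|\ge\eta k/2\ge\Delta$. Item (v) is Lemma 11. ∎

Let $j_0=|s_2|-|\hat Z|$ be the position at which the image of $B$ ends. For $0\le j\le|s_2|$, define
$$F(j)=\#_0(x_1)-\#_0(s_2[1..j])+ED(x_2,\,s_2[j+1..]).$$
Every alignment splits $s_2$ between $x_1$ and $x_2$, so
$$ED(s_1,s_2)=\min_j\big\{ED(x_1,s_2[1..j])+ED(x_2,s_2[j+1..])\big\}.$$
By Lemma 7,
$$ED(s_1,s_2)\ge\min F,\quad\text{with equality iff $x_1$ covers $s_2[1..j]$ for some minimizer $j$ of $F$.}\tag{4}$$

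We now show that the minimizers lie beyond the image of $B$, but not far beyond it.

**Lemma 17.** *If (i)–(v) hold, every minimizer $j$ of $F$ satisfies $j_0<j<j_0+9k$.*

*Proof.* Let $F_0=\#_0(x_1)-\#_0(s_2[1..j_0])+\nu(\hat Z)$. We compare $F$ with $F_0$ in three ranges.

First take $j_1=j_0+|\hat Z_1|$. By (iii), $\hat Z_1$ has at least $\Delta/3$ 0s. By (ii) and (iv), $|\hat Z_2|\le|Z|\le\Phi(\hat Z_2)$. Deleting $B$ and applying Lemma 14 gives
$$ED(BZ,\hat Z_2)\le m+\nu(\hat Z_2)+2\le m+\nu(\hat Z)+2.$$
Therefore
$$F(j_1)\le F_0-\Delta/3+m+2<F_0-m.$$

Next let $j\le j_0$. Then $s_2[j+1..]$ contains $\hat Z$, while $\nu(BZ)\le m$. By Fact 8, $ED(x_2,s_2[j+1..])\ge\nu(\hat Z)-m$. Since also $\#_0(s_2[1..j])\le\#_0(s_2[1..j_0])$, we get $F(j)\ge F_0-m>F(j_1)$.

Finally let $j=j_0+t$ with $t\ge9k$. Comparing lengths and using (ii) gives $ED(x_2,s_2[j+1..])\ge t$. Divide the first $t$ bits of $\hat Z$ into consecutive pairs. At most $\nu(\hat Z)$ of the pairs are $00$, so these bits include at most $t/2+1+\nu(\hat Z)$ 0s. By (ii) and Fact 8, $\nu(\hat Z)\le2k$. Hence
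$$F(j)\ge F_0+t/2-1-2\nu(\hat Z)\ge F_0>F(j_1).\qquad∎$$

**Lemma 18.** *If (i)–(v) hold, then $ED(s_1,s_2)=\min F$ if and only if the lists contain an orthogonal pair.*

*Proof.* Suppose there is an orthogonal pair, and let $j$ be a minimizer of $F$. By Lemmas 10 and 12, $A$ covers a substring $s_2[j'+1..j'']$ of $\hat B$.

The image of $A0^bB$ has length at most $22k$. So (i) gives $j'\le j_0\le a$, and $0^a$ covers $s_2[1..j']$. By Lemma 17,
$$0\le j-j''\le2m+9k\le b,$$
so $0^b$ covers $s_2[j''+1..j]$. Thus $x_1$ covers $s_2[1..j]$, and equality holds in (4).

Conversely, suppose that $x_1$ covers $s_2[1..j]$ for a minimizer $j$. Then $A$ covers a substring that ends at position $j-b$ or later and has length at most $m/2$. Since $j>j_0$, this substring starts after position $j_0-b-m/2$.

By (iii), the image of $0^bB$ has length at least $b+m/2$, and it ends at $j_0$. So the substring lies in the image of $0^bBZ$. By Lemmas 12 and 10, there is an orthogonal pair. ∎

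When there is an orthogonal pair, every optimal alignment ends $x_1$ at a minimizer of $F$. The canonical alignment ends it at $j_0-|\hat B|$, which is $\Omega(pn)$ positions earlier. On these sources, dynamic programming restricted to a narrow band around the canonical alignment therefore gives the wrong answer.

It remains to compute $\min F$ quickly. Its expensive part does not depend on $A$, so we can share that work among many instances.

*Proof of Theorem 2.* Suppose that an algorithm with the stated running time exists. Consider an Orthogonal Vectors instance with lists of $N_0$ vectors and $d=C\log N_0$. Let $n=\lceil N_0^{1/3}\rceil$, so that $N\ge pn/\mathrm{polylog}(n)$. Split each list into groups of $N$ vectors, repeating vectors to fill the last group.

For each group of the second list, build $B$ and perform $O(\log N_0)$ independent trials of the following procedure.

1. Sample $\hat Z$. Compute the edit distance between $BZ$ and every suffix of $\hat Z$, using one $O(n^2)$ dynamic program on the reversed strings.
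2. For each group of the first list, build $s_1$ and sample the image of $0^aA\,0^bB$. Append $\hat Z$ to obtain $s_2$.
3. For each such pair $s_1,s_2$, compute $\min_{j\ge j_0}F(j)$ in $O(n)$ time from the table of step 1. Run the algorithm on the pair, and vote "orthogonal" if its output equals this minimum.

Fix a pair of groups. Its trials are independent, and in each one $s_2$ has exactly the distribution of the image of $s_1$. By Lemmas 16, 17 and 18, each vote is correct with probability at least $2/3-0.03>0.6$. So with high probability the majority vote is correct for all pairs of groups at once, which solves the instance.

Up to polylogarithmic factors, the running time is
$$\Big(\frac{N_0}{N}\Big)^2\big(n+(pn)^{2-\epsilon}\big)+N_0n^2.$$
Since $pn\ge n^{1/2+\delta}$, this is at most
$$N_0^2\,(n^{-2\delta}+n^{-\epsilon/2})\,\mathrm{polylog}(n)+O(N_0^{5/3})=O(N_0^{2-\epsilon'}),$$
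where $\epsilon'>0$ depends on $\delta$ and $\epsilon$ but not on $C$. This contradicts OVH. ∎
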